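# A short proof of local exact controllability for the relativistic Vlasov–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Glass and Han-Kwan that the two-dimensional relativistic Vlasov–Maxwell system on the torus is locally exactly controllable under the geometric control condition. The proof uses time cut-offs of solutions of the linear Vlasov equation and one fixed point on the electromagnetic field. The only result quoted from control theory is the classical observability inequality for the scalar wave equation. Compact support in velocity is not needed.

## 1. The result

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, $c>0$, $\hat v=v/\sqrt{1+|v|^2/c^2}$ and $\langle v\rangle=\sqrt{1+|v|^2}$. Write $(y^1,y^2)^\perp=(y^2,-y^1)$, $\nabla^\perp=(\partial_2,-\partial_1)$ and $\operatorname{rot}E=\partial_1E^2-\partial_2E^1$. For a real function $f(t,x,v)$ with $(x,v)\in\mathbb T^2\times\mathbb R^2$, put $\rho_f=\int f\,dv$ and $j_f=\int\hat vf\,dv$. The system is

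$$
\begin{gathered}
\partial_tf+\hat v\cdot\nabla_xf+(E+c^{-1}B\hat v^\perp)\cdot\nabla_vf=\mathbf 1_\omega G,\\
\partial_tE=c\nabla^\perp B-j_f,\qquad \partial_tB=-c\operatorname{rot}E,\qquad \operatorname{div}E=\rho_f-\textstyle\int\rho_f\,dx .
\end{gathered}\tag{VM}
$$

The open set $\omega\subset\mathbb T^2$ satisfies the *geometric control condition* (GCC) if every half-line meets it.

**Norms.** Fix $\gamma>1$. We write $\|u\|$ for the $H^3$ norm of $u$ in all the variables on which it depends, using the measure $\langle v\rangle^{2\gamma}dv$ in the variable $v$. Thus $\|f\|$ includes time derivatives, whereas $\|f(t)\|$ does not. We call $u$ *regular* if $\|u\|<\infty$. By the Cauchy–Schwarz inequality, $\|\rho_f\|+\|j_f\|\le C\|f\|$.

**Theorem.** *Let $\omega$ satisfy GCC. There is $T_0>0$ such that for every $T>T_0$ there is $\kappa>0$ with the following property. Suppose that, for $i=0,1$,*

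$$\|f_i\|+\|(E_i,B_i)\|\le\kappa,\qquad \operatorname{div}E_i=\rho_{f_i}-\textstyle\int\rho_{f_i}\,dx,$$

*and that $\int\rho_{f_0}=\int\rho_{f_1}$ and $\int B_0=\int B_1$. Then there is a control $G\in H^2([0,T]\times\mathbb T^2\times\mathbb R^2)$, supported in $\omega$, for which (VM) has a unique regular solution with initial data $(f_0,E_0,B_0)$, and*

$$(f,E,B)|_{t=T}=(f_1,E_1,B_1).$$

*Moreover $(E,B)\in C([0,T];H^3)$. If $f_0,f_1$ are compactly supported in $v$, so are $f$ and $G$.*

### Previous work

For compactly supported data this is the main theorem of Glass and Han-Kwan [8, Theorem 1]; see also [9]. Their proof builds on work on the Vlasov–Poisson system [6, 7], and we know of no other. We do not discuss their separate results on the control of $f$ alone from a strip. Two points in their statement need care.

1. The condition $\int B_0=\int B_1$ is not listed there. It is necessary, because $\partial_tB=-c\operatorname{rot}E$ whatever the control.

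2. There, the $f_i$ are compactly supported in $v$ and small in unweighted $H^3$. The proof fixes the support radius $R$ first [8, §5.1], so its smallness threshold depends on $R$, although the statement does not display this. Our theorem contains that result, with $T_0$ independent of $R$ and the explicit threshold $\kappa\langle R\rangle^{-\gamma}$.

   An unweighted threshold independent of $R$ is proved neither there nor here, and it would not be a small-data result. Indeed, let $0\ne\varphi\in C_c^\infty(\mathbb R^2)$ be odd in $v^1$ with $v^1\varphi\ge0$. The compatible data $(N^{-3/2}\varphi(v/N),0,0)$ tend to $0$ in unweighted $H^3$, while $|\partial_tE(0)|=|j_{f_0}|$ grows like $N^{1/2}$.

### What is new

The proof in [8] first builds a reference solution and then absorbs particles as they cross certain circles. Absorption makes the distribution discontinuous. This calls for piecewise $H^3$ estimates with boundary terms, a transversality argument, and an extension operator corrected for mass and charge. Several steps are taken from [6, 7].

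None of this is needed here. We cut off solutions of the linear Vlasov equation smoothly *in time*, so the standard energy estimate suffices. The fixed point involves only the field, no reference solution is constructed, and Gauss's law is restored once, at the end.

The proof also gives more in two respects.

* It allows polynomial decay in $v$. An extension to exponential decay is suggested, without proof, in [8, §5.8].
* It covers every set satisfying GCC. In [8, §3] a constant electric field is created by a divergence-free current supported in $\omega$. This is impossible when $\omega$ is a finite union of discs with disjoint closures: such a current has zero mean, so $\int E$ is conserved. Yet GCC holds for the union of the discs with centres $(0,0)$, $(\frac12,\frac12)$ and radii $0.4$, $0.2$. Lemma 4 removes this obstruction by means of a beam of particles.

We borrow the following ideas. Sweeping slow particles with a constant field comes from [8] and is an instance of Coron's return method [2]. Realizing charges and currents by fixed velocity profiles comes from [6, 8]. Time cut-offs for transport equations appear, for example, in [3, Appendix A]. Lemma 3 is Lions' duality method [11] with a smooth cut-off, as in [4, 5].

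## 2. Preliminaries

Replacing $f$ by $f(t/c,x,cv)$ and $(E,B)$ by $c^{-2}(E,B)(t/c,x)$, we may assume $c=1$. Then $|\hat v|<1$ and $v\mapsto\hat v$ is $1$-Lipschitz. We write $U=(E,B)$ and $|U|=|E|+|B|$.

**Geometry.** By compactness of $\mathbb T^2\times\mathbb S^1$, there are an open set $\omega_0$ with $\overline{\omega_0}\subset\omega$ and a number $\ell>0$ such that every segment of length $\ell$ meets $\omega_0$. For $n\ge1$ put
$$\omega_n=\{x:\operatorname{dist}(x,\omega_0)<nr\}.$$
After a translation, we can fix $r\in(0,\frac12)$ such that $\overline{\omega_5}\subset\omega$ and $D:=[-r,r]^2\subset\omega_0$.

**Observability** (Rauch–Taylor [12], Bardos–Lebeau–Rauch [1]; see also [10]). Since $\omega_0$ satisfies GCC, there are $T_*,C>0$ such that every finite-energy solution of $\partial_t^2u=\Delta u$ on $\mathbb T^2$ satisfies

$$\|\partial_tu(0)\|_{L^2}^2+\|\nabla u(0)\|_{L^2}^2\le C\int_0^{T_*}\!\!\int_{\omega_0}|\partial_tu|^2\,dx\,dt.\tag{1}$$

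**The linear Maxwell equations.** For a given current $j$ consider, *without Gauss's law*,

$$\partial_tE=\nabla^\perp B-j,\qquad\partial_tB=-\operatorname{rot}E.\tag{2}$$

The free evolution is unitary on $H^3(\mathbb T^2)$. So, on a bounded time interval, regular $U(0)$ and $j$ give a solution $U\in C_tH^3_x$ with
$$\|U\|+\sup_t\|U(t)\|\le C(\|U(0)\|+\|j\|),$$
the time derivatives being read off from (2). We denote by $\mathcal M[j]$ the solution with $U(0)=0$. The integral $\int B$ is conserved, and constant fields are stationary when $j=0$.

**The linear Vlasov equation.** For a regular field $U(t,x)$ let
$$L_U=\partial_t+\hat v\cdot\nabla_x+(E+B\hat v^\perp)\cdot\nabla_v .$$
Since $U\in C^1$, the characteristics $\dot X=\hat V$, $\dot V=E+B\hat V^\perp$ are well defined, with $|\dot X|<1$ and $|\dot V|\le|U|$. Their vector field is divergence free, and

$$\partial_t\rho_g+\operatorname{div}j_g=\rho_{L_Ug}.\tag{3}$$

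**Lemma 1.** *Let $\|U\|\le M$ on a compact time interval $I$, let $s\in I$, and let $h_0(x,v)$ be regular. The solution of $L_Uh=0$, $h(s)=h_0$, given by the characteristics, satisfies*
$$\|h\|+\sup_t\|h(t)\|\le C(I,M)\|h_0\|.$$
*The maps $(U,h_0)\mapsto h$ and $(U,h_0)\mapsto h(t)$ are sequentially weakly continuous for the Hilbert norms $\|\cdot\|$.*

*Proof.* On $\mathbb T^2$ we have $H^2\subset L^\infty$ and $H^1\subset L^4$. Hence, for integers $k,l\ge0$ with $k+l\ge2$,

$$\|uw\|_{L^2}\le C\|u\|_{H^k}\|w\|_{H^l}.\tag{4}$$

We use this at fixed $(t,v)$.

First let $U$ be smooth and $h_0\in C_c^\infty$. Let $\partial^\alpha$ be an $(x,v)$-derivative of order at most $3$. Then $L_U\partial^\alpha h$ is a combination, with bounded coefficients, of terms $\partial^mh$ and $\partial^nU\,\partial^mh$, whose orders satisfy $m,n\le3$ and $m+n\le4$. Also $|L_U\langle v\rangle^{2\gamma}|\le C|U|\langle v\rangle^{2\gamma}$. So (4) gives
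$$\Big|\frac d{dt}\|h(t)\|^2\Big|\le C(1+\|U(t)\|)\,\|h(t)\|^2,$$
and Gronwall's lemma bounds $\sup_t\|h(t)\|$. Next, $\partial_t^iU$ is bounded in $L^\infty_tH_x^{2-i}$ for $i\le2$. Differentiating the equation and using (4), we bound $\partial_t^kh$ in weighted $L^\infty_tH^{3-k}_{x,v}$ for $k=1,2,3$ in turn. The general estimate follows by approximation.

Finally, a weakly convergent sequence of regular fields converges uniformly. Thus every weak limit of the corresponding solutions solves the limiting Cauchy problem. That problem has only one solution, since the $L^2$ norm is conserved. Together with the bounds, this proves the last assertion. ∎

## 3. Steering the particles in a given field

**Lemma 2.** *Let $\|U\|\le M$ on $[0,T]$, and suppose that every characteristic visits $\omega_1$ during $[0,T-r]$. For regular $f_0,f_1$ there is $g$ such that $g(0)=f_0$, $g(T)=f_1$, the function $L_Ug$ vanishes outside $\omega_4$, and*
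$$\|g\|+\|L_Ug\|\le C(T,M)(\|f_0\|+\|f_1\|).$$

*Proof.* Let $h^0,h^1$ solve $L_Uh=0$ with $h^0(0)=f_0$ and $h^1(T)=f_1$. We switch from $h^0$ to $h^1$ piece by piece.

Let $t_0,\dots,t_N$ be the multiples of $r$ in $[0,T-r]$. Since $|\dot X|<1$, every characteristic lies in $\omega_2$ at some time $t_n$. Fix $a\in C_c^\infty(\omega_3)$ equal to $1$ on $\omega_2$. For a solution $h$ of $L_Uh=0$, let $A_nh$ be the solution equal to $a\,h(t_n)$ at time $t_n$. Along a characteristic, $A_n$ is multiplication by $a(X(t_n))$. Therefore $\prod_n(1-A_n)=0$. By telescoping, the solutions
$$h_n=A_n\prod_{k<n}(1-A_k)\,(h^1-h^0)$$
have sum $h^1-h^0$. Moreover, $h_n(t)$ vanishes outside $\omega_4$ when $|t-t_n|\le r$.

Fix a smooth $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[r,\infty)$. Set
$$g=h^0+\sum_n\theta(t-t_n)h_n,\qquad\text{so that}\qquad L_Ug=\sum_n\theta'(t-t_n)h_n .$$
The endpoint and support conditions hold, and Lemma 1 gives the estimate. ∎

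## 4. Steering the field

Fix $\tau=T_*+4$. We first reach divergence-free targets of zero mean.

**Lemma 3.** *Let $W=(E_W,B_W)\in H^3(\mathbb T^2)$ satisfy $\int W=0$ and $\operatorname{div}E_W=0$. There is a divergence-free current $J$, compactly supported in $(0,\tau)\times\omega_1$ and linear in $W$, such that $\mathcal M[J](\tau)=W$ and $\|J\|\le C\|W\|$.*

*Proof.* Let $L^2_0$ be the space of complex $L^2$ functions of zero mean, viewed as a real Hilbert space. Let $\Pi$ be the projection onto it, and let $\Lambda=\sqrt{-\Delta}$. The formula
$$(E,B)=(\nabla^\perp\operatorname{Re}w,\,-\Lambda\operatorname{Im}w)$$
identifies the fields in question with the functions $w\in H^4\cap L^2_0$. For $j=-\nabla^\perp\psi$ with $\psi$ real, (2) becomes $\partial_tw=i\Lambda w+\Pi\psi$.

Fix $b\in C_c^\infty((0,\tau)\times\omega_1)$ with $b\ge0$ and $b=1$ on $[1,T_*+1]\times\omega_0$. Take $\psi=b\operatorname{Re}(e^{it\Lambda}\phi)$ with $\phi\in L_0^2$. If $w(0)=0$, then $w(\tau)=e^{i\tau\Lambda}\Gamma_b\phi$, where
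$$\Gamma_b\phi=\int_0^\tau e^{-it\Lambda}\,\Pi\big(b\operatorname{Re}e^{it\Lambda}\phi\big)\,dt .$$
Applying (1) on $[1,T_*+1]$ to $u=\operatorname{Im}\Lambda^{-1}e^{it\Lambda}\phi$ gives
$$\langle\Gamma_b\phi,\phi\rangle=\iint b\,(\operatorname{Re}e^{it\Lambda}\phi)^2\ge C^{-1}\|\phi\|_{L^2}^2 .$$
By the Lax–Milgram theorem, $\Gamma_b$ is invertible on $L^2_0$.

Let a subscript $y$ denote translation by $y$ in $x$. Translations commute with $\Lambda$ and $\Pi$, so
$$(\Gamma_b^{-1}w)_y=\Gamma_{b_y}^{-1}w_y.$$
The map $y\mapsto\Gamma_{b_y}$ is smooth in operator norm, hence so is $y\mapsto\Gamma_{b_y}^{-1}$. Differentiating up to four times at $y=0$ shows that $\Gamma_b^{-1}$ is bounded on $H^4\cap L_0^2$.

If $w_*$ represents $W$, choose $\phi=\Gamma_b^{-1}e^{-i\tau\Lambda}w_*$. Then $\|\psi\|_{H^4((0,\tau)\times\mathbb T^2)}\le C\|W\|$, and $J=-\nabla^\perp\psi$ has the required properties. ∎

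To prescribe also the divergence and the mean of $E$, we must carry charge between components of $\omega$ and around the torus. We use particles for this.

Call a pair $(g(t,x,v),J(t,x))$ *admissible for $U$* if $g$ is regular, and $L_Ug$, $J$ and $\operatorname{div}J$ are regular and vanish outside $\omega_5$. Sums of admissible pairs are admissible.

**Lemma 4.** *There are $\delta,C_0>0$ with the following property. Let $\|U\|\le\delta$ on $[0,\tau]$. Let $W=(E_W,B_W)\in H^3(\mathbb T^2)$ satisfy $\int B_W=0$, and suppose that $q=\operatorname{div}E_W$ is regular and vanishes outside $\omega_4$. Then there is a pair $(g,J)$, admissible for $U$ and vanishing near $t=0$ and $t=\tau$, such that*
$$\mathcal M[j_g+J](\tau)=W,\qquad\|\mathcal M[j_g+J]\|\le C_0(\|W\|+\|q\|).$$

*Proof.* The *periodization* of a compactly supported function on $\mathbb R^2_x$ is the sum of its translates by $\mathbb Z^2$.

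*Step 1: lift the charge to the plane.* Fix $\zeta\in C_c^\infty((-1,1)^2)$ with periodization $1$. Fix $\beta_0\in C_c^\infty(-r,r)$ with integral $1$, and put $\beta(x)=\beta_0(x^1)\beta_0(x^2)$. With $e_1,e_2$ the standard basis, define
$$Q=\zeta q+\sum_{i=1}^2\lambda^i\big(\beta(\cdot-e_i)-\beta\big),\qquad\lambda=-\int_{\mathbb T^2}E_W\,dx-\int_{\mathbb R^2}x\,\zeta q\,dx .$$
Then $Q$ is supported in $\{|x|<2\}$, vanishes outside the lift of $\omega_4$, and has periodization $q$. Furthermore,

$$\int Q\,dx=0,\qquad-\int x\,Q\,dx=\int E_W\,dx.\tag{5}$$

*Step 2: send this charge into $D$.* For $|x|\le2$ let $v_*(x)=-x/\sqrt{\tau^2-|x|^2}$, so that $\hat v_*(x)=-x/\tau$. Fix $\nu\in C_c^\infty(\{|v|<r/(2\tau)\})$ with integral $1$. Extend $U$ periodically, and solve on $\mathbb R^2_x\times\mathbb R^2_v$
$$L_U\tilde h=0,\qquad\tilde h(0,x,v)=Q(x)\,\nu(v-v_*(x)).$$
The periodization $h$ of $\tilde h$ solves the same equation on the torus, and is regular by Lemma 1.

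Choose $\delta$ so that $\|U\|\le\delta$ implies $\sup|U|\le r/(2\tau^2)$. A characteristic starting at $(x,v)\in\operatorname{supp}\tilde h(0)$ then satisfies $|V(t)-v_*(x)|<r/\tau$. Hence
$$|X(\tau)|=\Big|\int_0^\tau\big(\hat V(t)-\hat v_*(x)\big)dt\Big|<r .$$
So $p=\rho_{\tilde h}(\tau)$ is supported in the interior of $D$, where it equals $\rho_h(\tau)\in H^3$. Also $\int p=\int Q=0$. With $P(x^2)=\int p\,dx^1$, the vector field
$$Z(x)=\Big(\int_{-\infty}^{x^1}\big(p(s,x^2)-\beta_0(s)P(x^2)\big)ds,\ \ \beta_0(x^1)\int_{-\infty}^{x^2}P(s)\,ds\Big)$$
is supported in $D$, and satisfies $\operatorname{div}Z=p$ and $\|Z\|\le C\|p\|$.

By (3), the compactly supported field $Z+\int_0^\tau j_{\tilde h}\,dt$ has divergence $Q$. Its integral is therefore $-\int xQ\,dx$. By (5), its periodization $Y=Z+\int_0^\tau j_h\,dt$ satisfies

$$\operatorname{div}Y=\operatorname{div}E_W,\qquad\int Y=\int E_W.\tag{6}$$

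*Step 3: cut off in time.* Fix $\chi,\eta\in C_c^\infty(0,\tau)$ with $\chi=1$ on $[r,\tau-r]$ and $\int\eta=1$. Set
$$g=-\chi h,\qquad J'=-\eta(t)\Big(Y+\int_0^\tau j_g\,ds\Big)=-\eta(t)\Big(Z+\int_0^\tau(1-\chi)j_h\,ds\Big).$$
Both $h(0)$ and $h(\tau)$ vanish outside $\omega_4$, so $h(t)$ vanishes outside $\omega_5$ when $t\notin[r,\tau-r]$. Hence $L_Ug=-\chi'h$ and $J'$ are regular and vanish outside $\omega_5$. The same holds for $\operatorname{div}J'$, which equals $-\eta\,(q+\int_0^\tau\rho_{L_Ug}\,ds)$ by (3). Thus $(g,J')$ is admissible.

*Step 4: correct the remainder.* Let $W'=\mathcal M[j_g+J'](\tau)$. Since $\int_0^\tau(j_g+J')\,dt=-Y$, integrating (2) shows that the electric part of $W'$ has the form $Y+\nabla^\perp u$. Its magnetic part has zero mean. By (6), Lemma 3 applies to $W-W'$ and gives a current $J''$. Take $J=J'+J''$.

Each step is linear in $(W,q)$ and bounded uniformly for $\|U\|\le\delta$, which gives the estimate. ∎

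## 5. Proof of the theorem

Write $U_i=(E_i,B_i)$. Fix $\varepsilon>0$ such that
$$4\varepsilon\ell^2<r,\qquad(C_0+\sqrt\tau)\,\varepsilon<\delta .$$
Set
$$\bar U=(\varepsilon e_1,0),\qquad T_0=2\tau+4/\varepsilon+2\ell .$$

Given $T>T_0$, split $[0,T]$ into $I_-=[0,\tau]$, $I_0=[\tau,T-\tau]$ and $I_+=[T-\tau,T]$. Choose $\delta'>0$ so that $\|U\|_{I_0}\le\delta'$ implies $|U|\le\varepsilon/2$ on $I_0\times\mathbb T^2$. Define
$$\mathcal K=\big\{U\in H^3((0,T)\times\mathbb T^2):\ \|U\|_{I_\pm}\le\delta,\ \ \|U-\bar U\|_{I_0}\le\delta'\big\}.$$
This set contains $\bar U$ and is convex, closed and bounded in $H^3$. It is therefore compact in $C^0$, and on it uniform convergence coincides with weak convergence in $H^3$.

**Step 1: for $U\in\mathcal K$, every characteristic visits $\omega_1$ during $I_0$.**

On $I_0$ we have $\dot V^1\ge\varepsilon/2$ and $|\dot V|\le2\varepsilon$. So $V^1$ increases by at least $2$ between the times $\tau$ and $\tau+4/\varepsilon$. At one of these two times, say $s$, we have $|V(s)|\ge1$, and hence $|\hat V(s)|\ge\frac12$. Thus $X(s)+t\hat V(s)\in\omega_0$ for some $t\in[0,2\ell]$. Finally,
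$$|X(s+t)-X(s)-t\hat V(s)|\le\varepsilon t^2<r .$$

**Step 2: a map $\Phi:\mathcal K\to\mathcal K$.**

Let $U\in\mathcal K$. Below, $C_T$ denotes constants independent of $U$ and of the data. By Step 1, Lemma 2 gives a distribution $g_*$ joining $f_0$ to $f_1$. Let $U_*=(E_*,B_*)$ solve (2) with current $j_{g_*}$ and $U_*(0)=U_0$. Then
$$\|L_Ug_*\|+\|U_*\|+\|U_*(T)\|\le C_T\kappa .$$

We apply Lemma 4 on $I_-$ with target $\bar U$, and on $I_+$ with target
$$W=U_1-U_*(T)-\bar U .$$
The second target is allowed. Indeed, $\int B_W=\int B_1-\int B_0=0$. By the compatibility conditions, (2) and (3),
$$\operatorname{div}E_W=\rho_{f_1}-\rho_{f_0}+\int_0^T\operatorname{div}j_{g_*}\,dt=\int_0^T\rho_{L_Ug_*}\,dt .$$
This function is regular, has norm at most $C_T\kappa$, and vanishes outside $\omega_4$.

Extend the resulting pairs $(g_\pm,J_\pm)$ by zero to $[0,T]$, and put
$$g=g_*+g_-+g_+,\qquad J=J_-+J_+,$$
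$$\Phi(U)=U_*+\mathcal M[j_{g_-}+J_-]+\mathcal M[j_{g_+}+J_+].$$
The pair $(g,J)$ is admissible for $U$, with $g(0)=f_0$, $g(T)=f_1$ and $J(0)=J(T)=0$. The field $\Phi(U)$ is regular and solves (2) with current $j_g+J$.

The second term of $\Phi(U)$ equals $\bar U$ for $t\ge\tau$. The third vanishes for $t\le T-\tau$ and equals $W$ at $t=T$. Consequently $\Phi(U)(0)=U_0$, $\Phi(U)(T)=U_1$, and
$$\|\Phi(U)\|_{I_\pm}\le(C_0+\sqrt\tau)\,\varepsilon+C_T\kappa,\qquad\|\Phi(U)-\bar U\|_{I_0}\le C_T\kappa .$$
So $\Phi(\mathcal K)\subset\mathcal K$ if $\kappa$ is small enough.

The construction of $\Phi(U)$ consists of finitely many operations. Each is either a bounded affine map independent of $U$, or one of the solution maps of Lemma 1. All of them preserve weak convergence of sequences, so $\Phi$ is continuous on $\mathcal K\subset C^0$. By Schauder's theorem it has a fixed point $U=(E,B)$. Let $(g,J)$ be the corresponding pair.

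**Step 3: Gauss's law.**

Let $\bar\rho=\int\rho_{f_0}=\int\rho_{f_1}$, and set $\sigma=\operatorname{div}E+\bar\rho-\rho_g$. The compatibility conditions give $\sigma(0)=\sigma(T)=0$. By (2) and (3),
$$\partial_t\sigma=-\operatorname{div}J-\rho_{L_Ug}.$$
Since $(g,J)$ is admissible, $\sigma$ is regular and vanishes outside $\omega_5$.

The functions $1,\hat v^1,\hat v^2$ are linearly independent, so they have a dual family $\mu_0,\mu_1,\mu_2\in C_c^\infty(\mathbb R^2)$ for the pairing $\int\cdot\,dv$. Define
$$f=g+\sigma\mu_0+J^1\mu_1+J^2\mu_2,\qquad G=L_Uf .$$
Then $f$ is regular, $f(0)=f_0$, $f(T)=f_1$, and
$$j_f=j_g+J,\qquad\rho_f=\operatorname{div}E+\bar\rho .$$
In particular $\int\rho_f=\bar\rho$, so all the Maxwell equations in (VM) hold.

The function $G$ is supported in $\overline{\omega_5}\subset\omega$. It belongs to $H^2$: for each $v$, use that $H^2((0,T)\times\mathbb T^2)$ is an algebra. Thus $(f,E,B)$ solves (VM) and joins the two prescribed states. Since $\dot V$ is bounded, the construction preserves compact support in $v$.

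**Step 4: uniqueness.**

Let $(f',U')$ be another regular solution with the same initial data and control. Then
$$L_U(f-f')=-\big(E-E'+(B-B')\hat v^\perp\big)\cdot\nabla_vf',$$
and $U-U'$ solves (2) with current $j_{f-f'}$. Let
$$d(t)=\|\langle v\rangle^\gamma(f-f')(t)\|_{L^2}^2+\|(U-U')(t)\|_{L^2}^2.$$
By (4) with $(k,l)=(0,2)$, we have $\dot d\le C(1+\|U(t)\|+\|f'(t)\|)\,d$. Since $d(0)=0$, Gronwall's lemma gives $d=0$. ∎
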